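\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}

\newcommand{\trel}{T_{\mathrm{rel}}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Critical KCM with infinitely many stable directions:\\
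a short proof of the lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kinetically constrained models (KCM) are Glauber dynamics in which a site may be resampled only when a suitable set of nearby sites is infected. Hartarsky, Mar\^ech\'e and Toninelli showed that a two-dimensional critical KCM with difficulty $\alpha$ and infinitely many stable directions has mean infection time and relaxation time at least $\exp(\Omega(q^{-2\alpha}))$, where $q\to0$ is the density of infections.

We give a short self-contained proof of this theorem, based on two deterministic facts. First, the bootstrap percolation closures of a configuration in a sequence of nested domains define variables which obey the East constraint exactly. Second, each excited variable forces an atypical local density of $\alpha$-tuples of infections, as one sees by covering these tuples at minimal cost. No droplet algorithm and no correlation inequality is needed.
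\end{abstract}

\section{Introduction}
\label{sec:intro}

Kinetically constrained models (KCM) originate in the work of Fredrickson and Andersen~\cite{FA} on the glass transition; see~\cite{HT} for an account of the subject. Each site of $\bbZ^2$ is either infected or healthy. At rate one it is resampled, becoming infected with probability $q$, provided that a constraint holds. The constraint is encoded by an \emph{update family} $\cU$ and asks for one of finitely many patterns of nearby sites to be infected. For small $q$ it is rarely satisfied, and one wishes to know how fast the \emph{mean infection time} $\bbE(\tau_0)$ of the origin and the \emph{relaxation time} $\trel$ diverge.

The monotone counterpart of a KCM is $\cU$-bootstrap percolation, in which a site becomes infected forever once its constraint holds. Bollob\'as, Smith and Uzzell~\cite{BSU} divided update families into supercritical, critical and subcritical ones. For critical families Bollob\'as, Duminil-Copin, Morris and Smith~\cite{BDMS} showed that bootstrap percolation reaches the origin in time $\exp(q^{-\alpha+o(1)})$, where the integer $\alpha$ is the \emph{difficulty} of $\cU$. For critical KCM with finitely many stable directions the exponent is also $\alpha$~\cite{HMaT}. With infinitely many stable directions it is $2\alpha$. In that case the upper bound is due to Martinelli, Morris and Toninelli~\cite{MMT}. The lower bound, which is our subject, is due to Hartarsky, Mar\^ech\'e and Toninelli~\cite{HMT}, following the treatment of the Duarte model by Mar\^ech\'e, Martinelli and Toninelli~\cite{Duarte}.

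These works explain the doubling as follows. Infection is carried by droplets of probability $\exp(-q^{-\alpha+o(1)})$, which move like the infections of the one-dimensional East model. The logarithmic energy barrier of that model then requires about $q^{-\alpha}$ droplets to be present at once. The obstacle to a proof is to find a notion of droplet which is unlikely and, at the same time, behaves well under the dynamics.

We know of two proofs. In~\cite{HMT} droplets are distorted Young diagrams produced by a merging algorithm. The algorithm is run with two sets of constants, and a closure proposition compares the two outputs. Droplets are then selected recursively to define arrow variables. A single flip can alter a whole string of arrows, and a second renormalisation turns them into an East process. The later proof of Hartarsky and Mar\^ech\'e~\cite{HM}, outlined in~\cite[Chapter~6]{HT}, instead adapts the multidimensional bottleneck of Mar\^ech\'e~\cite{Mareche} to disjointly spanned droplets. It relies on bounds for the probabilities of spanning a droplet and of crossing a strip. That work also yields the sharp logarithmic corrections for all critical families, which we do not address.

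In the present proof the two requirements on droplets are met by two different notions. For the dynamics, we take the closures of the configuration in nested domains and record which of them contain a long connected set near the top of their domain. A legal flip changes at most one of these closures, which is contained in the next one. The East constraint follows in a few lines (Lemma~\ref{lem:east}), whatever the shape of the closures. For the probability, we show that a long connected set forces many $\alpha$-tuples of infections into a small region (Proposition~\ref{prop:cover}). This second notion need not be preserved by the dynamics, so a crude cover of the tuples suffices. We take one of minimal cost, which removes the need for a merging algorithm and for an Aizenman--Lebowitz lemma~\cite{AL}.

Several ingredients are borrowed. The reduction to the East model by means of closures, the triangular domain with infected boundary and the choice of initial event come from~\cite{Duarte,HMT}. The idea of covering only $\alpha$-tuples, and that of using flat `icebergs' along a boundary, come from~\cite{BDMS}. Lemma~\ref{lem:crumb} extends~\cite[Lemma~6.5]{BDMS} to Lipschitz boundaries, using the induction by which that lemma is reproved in~\cite{HMT}. Measuring sets by linear forms which add up to zero goes back to Toom~\cite{Toom}; see also~\cite{Gacs} and, for bootstrap percolation,~\cite{HS}. Apart from standard background recalled in Section~\ref{sec:background}, everything we use is proved below.

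Section~\ref{sec:background} contains the definitions and the statement, and Section~\ref{sec:sketch} an outline of the argument. In Section~\ref{sec:notation} we choose directions and a norm. The bootstrap percolation estimate is proved in Section~\ref{sec:cover}, and the East dynamics and the theorem are obtained in Section~\ref{sec:East}. We close with a question in Section~\ref{sec:open}.

\section{Models and background}
\label{sec:background}

\subsection{Bootstrap percolation}

An \emph{update family} $\cU$ is a finite collection of finite nonempty subsets of $\bbZ^2\setminus\{0\}$, its \emph{rules}. A set $A\subset\bbZ^2$ is \emph{stable} if $x+U\subset A$ with $U\in\cU$ implies $x\in A$. The \emph{closure} $[A]$ is the smallest stable set containing $A$. It is obtained from $A$ by repeatedly infecting every site $x$ for which some $x+U$ is already infected.

For $u\in S^1$ put $\bbH_u=\{x\in\bbZ^2:\langle x,u\rangle<0\}$. The direction $u$ is \emph{stable} if $\bbH_u$ contains no rule, that is, if $\bbH_u$ is a stable set. The family $\cU$ is \emph{critical} if every open semicircle contains a stable direction and some open semicircle contains only finitely many~\cite{BSU}.

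\begin{defn}[Difficulty~\cite{BDMS}, in the form used in~\cite{HMT}]
\label{def:alpha}
If $u$ is an isolated point of the set of stable directions, $\alpha(u)$ is the least cardinality of a set $Z\subset\bbZ^2$ for which $[\bbH_u\cup Z]\setminus\bbH_u$ is infinite. For the other stable directions $\alpha(u)=\infty$, and for unstable ones $\alpha(u)=0$. The \emph{difficulty} of $\cU$ is
\[\alpha=\inf_C\sup_{u\in C}\alpha(u),\]
where $C$ ranges over the open semicircles.
\end{defn}

For critical families $\alpha$ is a positive integer~\cite{BSU,BDMS}.

\subsection{Kinetically constrained models}

We identify a configuration $\omega$ with its set of infected sites. Under the product measure $\mu$ each site is infected with probability $q$. Let $c_x(\omega)$ be the indicator that $x+U\subset\omega$ for some $U\in\cU$. Every site carries an independent Poisson clock of rate one. If the clock at $x$ rings and $c_x=1$, then $x$ is made infected with probability $q$ and healthy otherwise. A change of the state of $x$ when $c_x=1$ is a \emph{legal flip}. As $c_x$ does not depend on the state of $x$, each update preserves $\mu$ and the process $(\omega(t))_{t\ge0}$ is reversible (see~\cite{HT} for its construction). We write $\bbP$ and $\bbE$ for the process started from $\mu$.

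The \emph{infection time} is $\tau_0=\inf\{t\ge0:0\in\omega(t)\}$. The \emph{relaxation time} $\trel\in(0,\infty]$ is the best constant such that all local functions $f$ satisfy
\[\Var_\mu(f)\le\trel\,\cD(f),\qquad\cD(f)=\sum_{x\in\bbZ^2}\mu(c_x\Var_x(f)),\]
where $\Var_x$ is the variance over the state of $x$. For every KCM one has (see~\cite[Section~2.2]{MMT})
\begin{equation}
\label{eq:trel}
\trel\ge q\,\bbE(\tau_0).
\end{equation}
Indeed, if $f$ vanishes on $\{0\in\omega\}$, then $\Var_\mu(f)\ge q\mu(f^2)$ by Cauchy--Schwarz. Hence the semigroup killed at $\tau_0$ has norm at most $e^{-qt/\trel}$, and this bounds $\bbP(\tau_0>t)$.

\paragraph{The East model}
An \emph{East path} is a finite sequence $S_0=\varnothing,S_1,S_2,\dots$ of subsets of $\{1,2,\dots\}$ in which two consecutive sets either coincide, or differ by a single element $i$ such that $i=1$ or both sets contain $i-1$. The following energy barrier is classical~\cite{SE,CDG}. We recall the argument for completeness.

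\begin{prop}
\label{prop:East}
If all sets of an East path have at most $m$ elements, then they are all contained in $[1,2^m)$.
\end{prop}
\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Suppose that $S_t\neq\varnothing$, let $i=\min S_t$, and let $s\le t$ be the last step at which $i$ was added. The intersections of $S_t,S_{t-1},\dots,S_s$ with $[1,i)$ form an East path whose sets have at most $m-1$ elements. The last one contains $i-1$ unless $i=1$, so $i\le2^{m-1}$. Thus every nonempty $S_t$ meets $[1,2^{m-1}]$. Consequently, the sets $\{j\ge1:j+2^{m-1}\in S_t\}$ have at most $m-1$ elements. They form an East path, so they lie in $[1,2^{m-1})$.
\end{proof}

\subsection{Result}

We prove the main theorem of~\cite{HMT}.

\begin{thm}
\label{th:main}
For every critical update family with difficulty $\alpha$ and infinitely many stable directions there is $C>0$ such that, for all sufficiently small $q$,
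\[\min\big(\bbE(\tau_0),\trel\big)\ge\exp\left(\frac{1}{Cq^{2\alpha}}\right).\]
\end{thm}

\section{Sketch of the proof}
\label{sec:sketch}

Let the height $h$ increase in a direction interior to an interval of stable directions. Then the region below any sufficiently flat Lipschitz graph is stable. Call an infection \emph{crowded} if there are at least $\alpha$ infections within a fixed distance of it, and let $L$ be a small multiple of $q^{-\alpha}$. A region of diameter $L$ contains more than $\varepsilon L$ crowded infections only with probability $e^{-\Omega(L)}$. Suppose that this happens nowhere. Then, even if everything below a flat graph is infected, all connected sets in the closure above the graph have diameter less than $L$. To see this, we cover the crowded infections as cheaply as possible by polygons and by bumps of the graph. The shapes used are small, since otherwise singletons would be cheaper. They are far apart, since otherwise merging them would be cheaper. The remaining infections grow too little to connect them.

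Next we infect the complement of a wide cone with its tip at the origin. Let $A_i$ be the closure obtained by using only the infections of the cone below height $3Li$. Level $i$ is \emph{active} if $A_i$ has a connected subset of diameter at least $L$ in the cone above height $3L(i-2)$. Level $i$ can change its state only while level $i+1$ is active. With $e^{\Theta(L)}$ initially inactive levels, Proposition~\ref{prop:East} requires $\Omega(L)$ of them to be active at once before the origin is infected. By the previous paragraph and independence, such configurations have probability $e^{-\Omega(L^2)}$.

\section{Preliminaries and notation}
\label{sec:notation}

From now on $\cU$ is as in Theorem~\ref{th:main}. All constants, including those implicit in asymptotic notation, depend only on $\cU$ and on the vectors chosen in the next lemma.

\paragraph{Directions}
Call $w\in\bbR^2$ \emph{strict} if every rule contains a site $y$ with $\langle y,w\rangle>0$. Call $w\in\bbZ^2\setminus\{0\}$ \emph{hard} if it is strict or points in an isolated stable direction of difficulty at least $\alpha$.

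\begin{lem}
\label{lem:directions}
There are hard vectors $w_1,\dots,w_k$ with $k\le4$ which span $\bbR^2$, add up to $0$, and are such that $w_1$ is strict.
\end{lem}
\begin{proof}
Strict directions are stable and form an open set. Conversely, a stable direction is strict unless it is orthogonal to a site of some rule. There are finitely many such exceptions, all rational. Hence isolated stable directions are rational, and the other stable directions are limits of rational strict ones. By Definition~\ref{def:alpha}, every open semicircle therefore contains the direction of a hard vector. It follows that the convex cone generated by the hard vectors is $\bbR^2$.

Since there are infinitely many stable directions, we can choose non-parallel strict $w_1,w_2\in\bbZ^2$. By Carath\'eodory's theorem, $-w_1-w_2$ is a positive combination of at most two linearly independent hard vectors. The coefficients are rational, and it remains to clear denominators.
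\end{proof}

\paragraph{Notation}
Set $\ell_j(x)=\langle x,w_j\rangle$ and $\ell=(\ell_1,\dots,\ell_k)$, and call $h=\ell_1$ the \emph{height}. All distances, diameters and Lipschitz constants refer to the norm $\|x\|=\frac12\sum_j|\ell_j(x)|$. As $\sum_j\ell_j=0$, each $\ell_j$ is $1$-Lipschitz and
\begin{equation}
\label{eq:norm}
\|x-y\|=\sum_j\max(\ell_j(x),\ell_j(y)).
\end{equation}
Regions such as $\{h\le0\}$ are always subsets of $\bbZ^2$. We write $d(X,Y)$ for the least distance between a site of $X$ and a site of $Y$. We denote by $X^a$ the set of sites at distance at most $a$ from $X$, and put $B_a=\{0\}^a$.

Fix $\kappa\le1/3$, the reciprocal of a positive integer, so small that
\begin{equation}
\label{eq:kappa}
\text{if $w_j$ is strict, then every rule contains a site $y$ with }\ell_j(y)\ge3\kappa\|y\|.
\end{equation}
Let $r=\max_{U\in\cU}\diam(U\cup\{0\})$. A \emph{chain} is a finite sequence of sites in which consecutive ones are at distance at most $r$.

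\begin{obs}
\label{obs:chain}
If $A$ is stable and $X\subset\bbZ^2$, then each site of $[A\cup X]\setminus A$ is joined to a site of $X$ by a chain in $[A\cup X]\setminus A$.
\end{obs}
\begin{proof}
Such a site, unless it is in $X$, was infected by a translated rule. This translate is not contained in the stable set $A$. Move to one of its sites outside $A$, which was infected earlier, and repeat.
\end{proof}

\section{Droplet cover}
\label{sec:cover}

\subsection{Droplets and walls}

For $t\in\bbZ^k$ define
\[\pi_t(x)=\min_j(t_j-\ell_j(x)),\qquad D_t=\{\pi_t\ge0\},\qquad|t|=\sum_jt_j.\]
We only consider $t$ for which $D_t\neq\varnothing$, and call $D_t$ a \emph{droplet}. The function $\pi_t$ is $1$-Lipschitz. For $t=\ell(x)$ we have $D_t=\{x\}$ and $|t|=0$. If $s\vee t$ denotes the coordinatewise maximum, then
\begin{equation}
\label{eq:subadd}
\diam(D_t)\le|t|,\qquad|s\vee t|\le|s|+|t|+d(D_s,D_t).
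\end{equation}
Both bounds follow from~\eqref{eq:norm}. For the second, take $x\in D_s$ and $y\in D_t$, and sum over $j$ the inequality
\[\max(s_j,t_j)\le(s_j-\ell_j(x))+(t_j-\ell_j(y))+\max(\ell_j(x),\ell_j(y)).\]

A \emph{wall} is a set $\{\ell_j\le\psi\}$, where $\psi\colon\bbZ^2\to\bbR$ is $2\kappa$-Lipschitz if $w_j$ is strict and constant otherwise. Every droplet is an intersection of walls. Fewer than $\alpha$ infections have only a local effect next to such sets.

\begin{lem}
\label{lem:crumb}
Walls and droplets are stable. Moreover, there is an integer $\rho\ge1$ such that
\[[W\cup Z]\subset W\cup Z^\rho\]
for every wall or droplet $W$ and every $Z\subset\bbZ^2$ with $|Z|<\alpha$.
\end{lem}
\begin{proof}
Both assertions pass to intersections, so let $W=\{\ell_j\le\psi\}$ be a wall. If $w_j$ is not strict, then $W$ is a lattice translate of $\bbH_u$ for an isolated stable direction $u$ with $\alpha(u)\ge\alpha$. In particular, it is stable.

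If $w_j$ is strict, consider the $2$-Lipschitz function $f=\ell_j-\psi$. By~\eqref{eq:kappa}, each translated rule $x+U$ contains a site $x'$ with $f(x')\ge f(x)+\kappa\|x'-x\|$. Tracing the infection back along such sites, we find for each $x\in[W\cup Z]\setminus W$ some $z\in Z$ with
\begin{equation}
\label{eq:cone}
\kappa\|z-x\|\le f(z)-f(x)\le2d(z,W).
\end{equation}
Taking $Z=\varnothing$ shows that $W$ is stable.

We now find, by induction on $n<\alpha$, a constant $\rho_n$ which works for all walls and all $Z$ with $|Z|\le n$. We can take $\rho_0=1$. Let $|Z|=n\ge1$, and assume without loss of generality that $Z\cap W=\varnothing$. Suppose first that $Z$ splits into nonempty parts with $d(Z_1,Z_2)>2\rho_{n-1}+r$. No translated rule meets both $Z_1^{\rho_{n-1}}$ and $Z_2^{\rho_{n-1}}$, so $[W\cup Z_1]\cup[W\cup Z_2]$ is stable and we are done.

Otherwise $\diam(Z)=O(1)$, so $Z$ lies in a droplet $D$ of diameter $O(1)$. If $d(D,W)>r$, then $W\cup D$ is stable and we are done again. In the remaining case all sites of $Z$ are at distance $O(1)$ from $W$. If $w_j$ is strict, \eqref{eq:cone} gives the result. If not, there are only finitely many such pairs $(W,Z)$ up to translation, and for each of them $[W\cup Z]\setminus W$ is finite because $|Z|<\alpha(u)$.
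\end{proof}

\subsection{Sparse sets}

Fix the constants
\[R=\alpha(2\rho+r),\qquad\lambda=9/\kappa,\qquad\varepsilon=1/(2\lambda R),\]
and let $L\ge\lambda R$ be an integer.

\begin{defn}[Sparse set]
A site $x$ of a finite set $K\subset\bbZ^2$ is \emph{crowded} if $|K\cap(x+B_R)|\ge\alpha$. The set $K$ is \emph{sparse} if no set of diameter at most $L$ contains more than $\varepsilon L$ crowded sites of $K$.
\end{defn}

Subsets of sparse sets are sparse. We call a chain \emph{long} if its diameter is at least $L$. The next statement is all we need to know about bootstrap percolation with a boundary.

\begin{prop}[Cover]
\label{prop:cover}
Let $\partial=\{h\le\varphi\}$, where $\varphi\colon\bbZ^2\to\bbR$ is $\kappa$-Lipschitz, and let $K\subset\bbZ^2\setminus\partial$ be sparse. Then $[\partial\cup K]\setminus\partial$ contains no long chain.
\end{prop}
\begin{proof}
To each droplet $D_t$ we associate the \emph{iceberg}
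\[I_t=\{0<h-\varphi\le\kappa\pi_t\}\subset D_t.\]
Both sets increase with $t$. Give $D_t$ the \emph{cost} $\lambda(|t|+R)$ and $I_t$ the cost $|t|+R$. A \emph{cover} is a finite family of droplets and icebergs, each given with its parameter and each of cost at most $L$, whose union contains all crowded sites of $K$. A singleton droplet costs $\lambda R\le L$, so covers exist. Costs are positive integers, so we may fix a cover of minimal total cost.

\medskip\noindent\textbf{Claim 1.} \emph{Each member of the cover has cost, and hence diameter, at most $L/2$.}

A member has diameter at most $L$ by~\eqref{eq:subadd}, so it contains at most $\varepsilon L$ crowded sites. It could be replaced by the corresponding singletons, whose total cost is at most $\lambda R\varepsilon L=L/2$.

\medskip\noindent\textbf{Claim 2.} \emph{Distinct members are at distance at least $R$ from each other, and the droplets of the cover are at distance at least $R$ from $\partial$.}

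In each contrary case we replace one or two members by a single one which is cheaper than they are together. By Claim~1 it costs less than $L$, so minimality is contradicted.

If $d(D_s,D_t)<R$, then $|s\vee t|+R<(|s|+R)+(|t|+R)$ by~\eqref{eq:subadd}. Thus two droplets at distance less than $R$ can be replaced by $D_{s\vee t}$, and two such icebergs by $I_{s\vee t}$.

Now let a droplet $D_s$ of the cover be at distance less than $R$ from a site $x$ which lies in an iceberg $I_t$ of the cover or in $\partial$. In the latter case put $t=\ell(x)$. In both cases the $2$-Lipschitz function $h-\varphi-\kappa\pi_t$ is nonpositive at $x$. It is therefore at most $2a$ on $D_s$, where $a=|s|+R$. Adding $2a/\kappa$ to each coordinate of $t$, we obtain $t'$ with $I_{t'}\supset I_t\cup(D_s\setminus\partial)$. Replace $D_s$, together with $I_t$ in the former case, by $I_{t'}$. As $K\cap\partial=\varnothing$, all crowded sites remain covered. As $k\le4$, the total cost changes by at most $8a/\kappa+R-\lambda a=R-a/\kappa<0$. This proves Claim~2.

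\medskip
We turn to the sites of $K$ which are not crowded. Link two of them if their distance is at most $2\rho+r$, and call the resulting components \emph{crumbs}. A crumb $Z$ has fewer than $\alpha$ sites, since $\alpha$ sites forming a connected set would be crowded. Hence
\begin{equation}
\label{eq:crumbs}
\diam(Z^{\rho+r})\le(\alpha-2)(2\rho+r)+2\rho+2r<R,\qquad d(Z^\rho,Y^\rho)>r
\end{equation}
for every other crumb $Y$.

Let $W$ be the union of $\partial$ and the icebergs of the cover. It is a wall, since
\[W=\big\{h\le\varphi+\kappa\max\big(\{0\}\cup\{\pi_t:I_t\text{ is in the cover}\}\big)\big\}.\]
Call $W$ and the droplets of the cover \emph{pieces}. By Claim~2 they are at mutual distance at least $R>r$. So, for each crumb $Z$, the set $Z^{\rho+r}$ meets at most one piece. Denote this piece by $P_Z$, and put $P_Z=W$ if there is none. Let $F$ be the union of the pieces and of the sets $[P_Z\cup Z]\setminus P_Z$. By Lemma~\ref{lem:crumb} the latter set is contained in $Z^\rho$.

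\medskip\noindent\textbf{Claim 3.} \emph{The set $F$ is stable, and therefore contains $[\partial\cup K]$.}

Let $x+U\subset F$ with $U\in\cU$. If $x+U$ meets $Z^\rho$ for some crumb $Z$, then it meets neither $Y^\rho$ for another crumb $Y$ nor a piece other than $P_Z$, so it lies in $[P_Z\cup Z]$. Otherwise it lies in a single piece. Either way it is contained in a stable subset of $F$, whence $x\in F$.

\medskip
Finally, consider a chain in $[\partial\cup K]\setminus\partial$. By Claim~3 and~\eqref{eq:crumbs}, any stretch of it which avoids the members of the cover stays in a single $Z^\rho$. Together with the sites just before and after it, this stretch lies in $Z^{\rho+r}$ and so has diameter less than $R$. By Claim~2 the chain therefore visits at most one member. By Claim~1 its diameter is at most $L/2+2R<L$.
\end{proof}

\begin{lem}
\label{lem:proba}
There are constants $c,\delta>0$ such that, for $L=\lfloor cq^{-\alpha}\rfloor$, $q$ small enough and every finite $X\subset\bbZ^2$,
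\[\mu(\omega\cap X\text{ is not sparse})\le|X|e^{-\delta L}.\]
\end{lem}
\begin{proof}
Let $b=|B_{2R}|$, $\delta=\varepsilon/b$ and $m=\lceil\delta L\rceil$. If $\omega\cap X$ is not sparse, then $x+B_L$ contains more than $\varepsilon L$ crowded sites for some $x\in X$. Among them we can greedily select $m$ at mutual distance greater than $2R$. The balls of radius $R$ around these sites are disjoint, and each contains at least $\alpha$ infections. Since $|B_L|=O(L^2)$, the probability is at most
\[|X|\binom{|B_L|}{m}(bq)^{\alpha m}\le|X|\left(\frac{e|B_L|(bq)^\alpha}{m}\right)^m=|X|\big(O(Lq^\alpha)\big)^m.\]
For $c$ small enough this is at most $|X|e^{-m}$.
\end{proof}

\section{Renormalised East dynamics}
\label{sec:East}

\subsection{Geometric setup}

Let $q$ be small and let $L$ be as in Lemma~\ref{lem:proba}. For $i\ge0$ set
\[\partial_i=\big\{x\in\bbZ^2:h(x)\le\max(\kappa\|x\|,3Li)-1\big\}.\]
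These are nested walls of the form allowed in Proposition~\ref{prop:cover} (see Figure~\ref{fig:cone}). A site outside $\partial_0$ belongs to $\partial_i$ if and only if its height is less than $3Li$. In particular, $0\in\partial_1\setminus\partial_0$ and $\partial_i\setminus\partial_0\subset B_{3Li/\kappa}$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.8cm,y=0.65cm]
\fill[black!20] (-6,-0.8)--(-6,4.8)--(0,0)--(6,4.8)--(6,-0.8)--cycle;
\draw (-6,4.8)--(0,0)--(6,4.8);
\foreach \y in {1,2,3,4} \draw ({-1.25*\y},\y)--({1.25*\y},\y);
\fill (0,0.15) circle (1.5pt);
\node at (0,-0.4) {$0$};
\node at (-4.2,0.7) {$\partial_0$};
\draw[<->,thick] (-0.9,1)--(-0.9,3);
\node[right] at (-0.9,1.5) {\small level $3$};
\draw[<->,thick] (1.6,2)--(1.6,4);
\node[right] at (1.6,3.5) {\small level $4$};
\draw[->] (6.6,0)--(6.6,2) node[above] {$h$};
\end{tikzpicture}
\caption{The shaded region is $\partial_0$. The horizontal lines, $3L$ apart in height, separate the layers $\partial_i\setminus\partial_{i-1}$. Each level looks for a long chain in two consecutive layers.}
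\label{fig:cone}
\end{figure}

\subsection{Active levels}

For a configuration $\omega$ and $i\ge1$ consider the closures
\[A_i(\omega)=[\partial_0\cup(\omega\cap\partial_i)],\qquad A_1\subset A_2\subset\cdots\]

\begin{defn}[Active level]
Level $i\ge2$ is \emph{active} in $\omega$ if $A_i(\omega)\setminus\partial_{i-2}$ contains a long chain.
\end{defn}

With $K=\omega\cap(\partial_i\setminus\partial_{i-2})$ we have $A_i\subset[\partial_{i-2}\cup K]$. Hence Proposition~\ref{prop:cover} gives
\begin{equation}
\label{eq:active}
\text{level $i$ is active}\quad\Longrightarrow\quad\omega\cap(\partial_i\setminus\partial_{i-2})\text{ is not sparse}.
\end{equation}
Flips in $\partial_0$ change none of the $A_i$. The effect of the other flips is as follows.

\begin{lem}[East constraint]
\label{lem:east}
Let $\omega$ and $\omega'$ differ by a legal flip at $x\in\partial_i\setminus\partial_{i-1}$, where $i\ge1$.
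\begin{enumerate}[label=(\alph*)]
\item\label{it:a} We have $A_j(\omega)=A_j(\omega')$ for all $j\neq i$.
\item\label{it:b} If level $i+1$ is inactive, then $A_i(\omega)$ and $A_i(\omega')$ coincide on $\{h\le(3i-1)L\}$.
\item\label{it:c} If level $i+1$ is inactive and $i\ge2$, then level $i$ is active in both configurations or in neither.
\end{enumerate}
\end{lem}
\begin{proof}
\ref{it:a} For $j<i$ we have $x\notin\partial_j$. For $j>i$, the translated rule which allows the flip has heights below $3Li+r\le3Lj$, so it lies in $\partial_j$. Thus both closures contain $x$, and they are equal. In particular, $A_{i+1}$ and the state of level $i+1$ are the same in $\omega$ and $\omega'$.

\ref{it:b} We show that, in either configuration, $A_i$ coincides with $A_{i+1}$ on $\{h\le(3i-1)L\}$. Suppose that $y\in A_{i+1}\setminus A_i$ lies in this region. By Observation~\ref{obs:chain}, some chain in $A_{i+1}\setminus A_i$ leads to $y$ from a site of $\partial_{i+1}\setminus\partial_i$, whose height is at least $3Li$. Stop it at its first site of height at most $(3i-1)L$. The stopped chain is long, avoids $\partial_0\subset A_i$, and stays above height $(3i-1)L-r\ge3L(i-1)$. So it lies in $A_{i+1}\setminus\partial_{i-1}$, and level $i+1$ is active, a contradiction.

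\ref{it:c} Take a long chain in $A_i(\omega)\setminus\partial_{i-2}$. Stopping it as soon as it is long, we may assume that its diameter is less than $L+r\le2L$. It lies in $A_{i+1}$ and level $i+1$ is inactive, so it meets $\partial_{i-1}\setminus\partial_0$, where $h<3L(i-1)$. It is therefore contained in $\{h\le(3i-1)L\}$, and so in $A_i(\omega')$ by~\ref{it:b}. The roles of $\omega$ and $\omega'$ are symmetric.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

With $\delta$ from Lemma~\ref{lem:proba}, set
\[n=\lfloor\delta L/10\rfloor=\Theta(q^{-\alpha}),\qquad N=4^n,\qquad V=\partial_N\setminus\partial_0,\qquad p=|V|e^{-\delta L}.\]
Then $|V|=O(N^2L^2)$, so $Np=O(L^2\,64^ne^{-10n})\le e^{-n}$ for small $q$. We only consider the levels $2,\dots,N$, whose states depend on $\omega\cap V$ alone. Define the events
\begin{align*}
\cG&=\{\omega\cap V\text{ is sparse and }\omega\cap B_L=\varnothing\},\\
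\cB&=\{\text{at least $2n$ levels are active}\}.
\end{align*}

\begin{lem}[Bottleneck]
\label{lem:bottleneck}
The events $\cG$ and $\cB$ are disjoint. Almost surely, if $\omega(0)\in\cG$ and $\tau_0<\infty$, then $\omega(t)\in\cB$ for some $t\le\tau_0$.
\end{lem}
\begin{proof}
On $\cG$ no level is active, by~\eqref{eq:active}. Moreover, $0\notin A_2$ on $\cG$. Otherwise Observation~\ref{obs:chain} would give a chain in $A_2\setminus\partial_0$ from $0$ to an infection, and this chain would be long. In particular, $0\notin A_1$ at time $0$, whereas $0\in A_1$ at time $\tau_0$.

Almost surely, the flips in $V$ up to time $\tau_0$ are finitely many, legal and occur one at a time. By parts~\ref{it:a} and~\ref{it:b} of Lemma~\ref{lem:east}, level $2$ is active when $0$ enters $A_1$. By parts~\ref{it:a} and~\ref{it:c}, the successive values of
\[\{N+1-i:2\le i\le N,\text{ level $i$ is active}\}\]
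form an East path. This path reaches $N-1\ge2^{2n-1}$, so by Proposition~\ref{prop:East} one of its sets has at least $2n$ elements.
\end{proof}

On $\cB$ there are $n$ active levels of the same parity, and the corresponding regions $\partial_i\setminus\partial_{i-2}$ are disjoint. By~\eqref{eq:active}, independence and Lemma~\ref{lem:proba},
\[\mu(\cB)\le N^np^n\le e^{-n^2}.\]
Applying Lemma~\ref{lem:proba} to $V\setminus B_L$ and using $q|B_L|=o(n^2)$, we also get
\[\mu(\cG)\ge(1-q)^{|B_L|}(1-p)\ge e^{-n^2/4}.\]

Let $T=e^{n^2/2}$. The process can enter $\cB$ only when a clock in $V$ rings. It is stationary and each update preserves $\mu$, so the expected number of such rings in $[0,T]$ which leave the configuration in $\cB$ is $T|V|\mu(\cB)$. By Lemma~\ref{lem:bottleneck} and $|V|=e^{O(n)}$,
\[\bbP(\tau_0>T)\ge\mu(\cG)-T|V|\mu(\cB)\ge e^{-n^2/4}-|V|e^{-n^2/2}\ge\tfrac12e^{-n^2/4}.\]
Hence $\bbE(\tau_0)\ge\frac12e^{n^2/4}$, and $\trel\ge\frac q2e^{n^2/4}$ by~\eqref{eq:trel}. Since $n=\Theta(q^{-\alpha})$, Theorem~\ref{th:main} follows.\qed

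\section{Open problems}
\label{sec:open}

By~\cite{MMT,HM,Hartarsky}, the bound of Theorem~\ref{th:main} has the right order in the exponential when $\cU$ is \emph{balanced}, that is, when some closed semicircle contains only directions of difficulty at most $\alpha$. For the other families $\log\bbE(\tau_0)$ is larger by a factor of order $(\log q)^4$. The proof of Lemma~\ref{lem:east} uses neither the difficulty nor the particular value of $L$. It would be interesting to know whether an anisotropic notion of long chain, together with a suitable cost in Proposition~\ref{prop:cover}, gives a similarly short proof of this sharper bound.

\end{document}
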